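\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,bm,mathrsfs,enumitem}
\usepackage[left=3.2cm,right=3.2cm,top=2.75cm,bottom=2.25cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\setenumerate{label={\rm(\alph*)}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\RR}{\R^{2\times2}_{\mathrm{sym}}}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\ww}{\mathbf w}
\newcommand{\ff}{\mathbf f}
\newcommand{\bsigma}{\bm\sigma}
\newcommand{\bphi}{\bm\varphi}
\newcommand{\sg}{\varepsilon}
\newcommand{\lebe}{\operatorname{L}}
\newcommand{\sobo}{\operatorname{W}}
\newcommand{\hold}{\operatorname{C}}
\newcommand{\hilb}{\operatorname{H}}
\newcommand{\ball}{\operatorname{B}}
\newcommand{\dif}{\operatorname{d}\!}
\newcommand{\ddt}{\frac{\dif}{\dif t}}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\tr}{tr}
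\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Ill-posedness of Hibler's sea ice model]{On the ill-posedness of Hibler's sea ice model and a sharp criterion for local solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the local solvability of Hibler's two-dimensional sea ice model, with the unregularized plastic stress and coupled to the transport equations for thickness and compactness. For generic smooth initial data, a classical solution exists near a given point if and only if the initial velocity satisfies $\di\uu_0<0$ or $\det\sg\uu_0>0$ there. Under no-slip conditions this criterion fails on an open set, so that generic smooth data admit no classical solution on any time interval. The breakdown occurs already at the level of the strain rate. For any finite $N$ and generic data of class $\hold^N$, the strain rate of every weak solution is discontinuous at time zero at each point of divergent shear. The same obstruction applies to Hibler's viscous cut-off, to the singular limit of regularized models, and to general yield curves with a normal flow rule.
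\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Hibler's system}
The viscous-plastic model of Hibler \cite{Hibler} is the standard continuum description of sea ice in climate simulations. Let $\Omega\subset\R^2$ be a bounded, connected Lipschitz domain. The unknowns are the horizontal velocity $\uu$, the mean thickness $h$ and the compactness $a$, and they are governed by
\begin{equation}\label{eq:hibler}
\begin{split}
\varrho h(\partial_t\uu+\uu\cdot\nabla\uu)&=\di\bsigma+\ff,\\
\partial_th+\di(h\uu)&=S_h,\\
\partial_ta+\di(a\uu)&=S_a.
\end{split}
\end{equation}
Here $\varrho>0$ is the density of ice, $\ff$ collects the Coriolis, tilt, wind and ocean forces, and $S_h,S_a$ describe freezing and melting. The stress depends on the strain rate $\sg\uu\coloneqq\sym\nabla\uu$ and on the ice strength $P$ through
\begin{equation}\label{eq:stress}
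\bsigma\in P\,\partial F(\sg\uu),\qquad P=p^*h\exp(-c_a(1-a)),
\end{equation}
where $p^*>0$ and $c_a\geq0$. For the elliptical yield curve with axis ratio $e>0$,
\begin{equation}\label{eq:ellipse}
F(z)=\tfrac12\big(\triangle(z)-\tr z\big),\qquad \triangle(z)=\big((\tr z)^2+2e^{-2}|z^D|^2\big)^{1/2},
\end{equation}
with $z^D$ the trace-free part of $z\in\RR$.

The existing theory either modifies the stress or removes the coupling. For regularized stresses, local strong well-posedness of the coupled system is due to Liu, Thomas \& Titi \cite{LTT} and Brandt \cite{Brandt}, and to Brandt et al.\ \cite{BDHH} when diffusion is added for $h$ and $a$. For the momentum equation alone, with given mass and strength, Dingel \& Disser \cite{DD} treat a stress with cut-offs. Denk, Gmeineder \& Hieber \cite{DGH} reach the unregularized stress in the space of functions of bounded deformation, Schneider \cite{Schneider} admits degenerate coefficients, and \cite{LTT26} includes advection in one dimension. The well-posedness of \eqref{eq:hibler}--\eqref{eq:ellipse} itself is posed as a fundamental open problem in \cite{LTT}, and the removal of the regularization is singled out in \cite[Remark 1.3]{BLTT}.

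On the other hand, linearized computations have long indicated trouble. Gray \& Killworth \cite{GK} and Gray \cite{Gray} found that the equations lose hyperbolicity in uniaxial divergent flow. See also Guba, Lorenz \& Sulsky \cite{GLS}, and Pritchard \cite{Pritchard} for a normal mode analysis. These are the closest predecessors of the present work. They do not decide whether the nonlinear two-dimensional system has solutions.

\subsection{Main results and outline of the paper}
We answer this question. The precise statements are given in Sections \ref{sec:generic} and \ref{sec:local}. In short, and leaving aside the nowhere dense set of points at which the forcing terms are not smooth, they read as follows.
\begin{itemize}
\item \textbf{Main result} (Theorems \ref{thm:main} and \ref{thm:dichotomy}). \emph{For generic smooth initial data, the system \eqref{eq:hibler}--\eqref{eq:ellipse} has a classical solution near $(0,x_0)$ if and only if}
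\begin{equation}\label{eq:criterion}
\di\uu_0(x_0)<0\qquad\text{or}\qquad\det\sg\uu_0(x_0)>0.
\end{equation}
\emph{Under no-slip conditions, generic smooth data therefore have no classical solution on any time interval. Moreover, for generic data in $\hold^N$, $N<\infty$, no weak solution has a continuous strain rate at any point $(0,x_0)$ with $\di\uu_0(x_0)>0$ and $\det\sg\uu_0(x_0)\leq0$.}
\end{itemize}
Generic always means residual in the sense of Baire. Three aspects deserve comment.

\smallskip
(i) \textbf{Non-existence.} The result concerns the full nonlinear system, including convection, quadratic ocean drag and thermodynamics. It is local, so no boundary condition can repair it. It asserts more than instability or a loss of high derivatives. However large $N$ is, the strain rate has to oscillate by a fixed amount in every neighbourhood of $(0,x_0)$. This holds even if one prescribes an arbitrary smooth $\uu_0$ and only the thickness is generic. Solution classes that allow discontinuous strain rates, such as the one in \cite{DGH}, are thus indispensable for the coupled problem. We do not exclude solutions in such classes.

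\smallskip
(ii) \textbf{The singular limit.} The obstruction is stable under small errors in the stress. Hence the solutions of regularized models cannot converge with equicontinuous strain rates, whichever regularization is used (Corollary \ref{cor:singular}). Hibler's own cut-off, which leaves the plastic regime unchanged, is ill-posed in the same way.

\smallskip
(iii) \textbf{Sharpness and other yield curves.} Under \eqref{eq:criterion}, local classical solutions exist for \emph{all} smooth data (Theorem \ref{thm:local}). This includes convergent shear, where the momentum equation is not parabolic. In divergent shear, the ill-posedness is not caused by the tensile strength of the ellipse. It occurs for every isotropic yield curve with a normal flow rule that is smooth and curved at a point of maximal, non-zero shear stress (Remark \ref{rem:yield}).

\smallskip
Section \ref{sec:model} describes the structure of the stress and the strategy, and Section \ref{sec:prelims} fixes the notions of solutions. The key estimate is proved in Section \ref{sec:packets}. Sections \ref{sec:generic} and \ref{sec:local} contain the main theorems. Two auxiliary lemmas are proved in the Appendix.

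\section{On the stress law and the source of instability}\label{sec:model}
\subsection{Dissipation potentials and divergent shear}
Up to and including Section \ref{sec:generic}, $F\colon\RR\to\R$ may be any convex and positively $1$-homogeneous function. It is then the support function of a convex yield set, and \eqref{eq:stress} is the normal flow rule. Let $\mathcal R$ be the open cone of all $z\neq0$ near which $F$ is smooth and for which $\ker F''(z)=\R z$. We define the set of \emph{divergent shears} by
\begin{equation}\label{eq:S}
\mathcal S\coloneqq\{z\in\mathcal R\colon\ \tr z>0,\ \det z\leq0,\ F(z)>0\}.
\end{equation}
For Hibler's choice \eqref{eq:ellipse}, $\triangle$ is a Euclidean norm, and $F$ is positive except on non-negative multiples of the identity. In this case $\mathcal R=\RR\setminus\{0\}$ and $\mathcal S=\{\tr z>0,\ \det z\leq0\}$, and \eqref{eq:criterion} says precisely that $\sg\uu_0(x_0)\notin\overline{\mathcal S}$.

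The role of the determinant is the following. With $b\odot\xi\coloneqq\sym(b\otimes\xi)$,
\begin{equation}\label{eq:slip}
\det z\leq0\quad\Longleftrightarrow\quad z=b\odot\xi\ \text{ for some }b,\xi\in\R^2.
\end{equation}
Indeed, $\det(b\odot\xi)=-\frac14(b_1\xi_2-b_2\xi_1)^2$, and $\operatorname{diag}(s^2,-t^2)=(s,-t)\odot(s,t)$. The lines orthogonal to $\xi$ or $b$ are the \emph{slip lines} of $z$.

Given $\bar z\in\mathcal R$ with $\tr\bar z\neq0$, we split any $z\in\RR$ as
\begin{equation}\label{eq:flat}
z=(\tr z)\,\frac{\bar z}{\tr\bar z}+z^\flat,\qquad\text{so that }\tr z^\flat=0.
\end{equation}
Then $F''(\bar z)[z,z']=F''(\bar z)[z^\flat,z'^\flat]$, and this form is positive definite on trace-free matrices. The next lemma says that the nonlinear stress, too, only sees the $\flat$-part of an increment.

\begin{lemma}\label{lem:expansion}
Locally uniformly in $\bar z\in\mathcal R\cap\{\tr\neq0\}$, for all sufficiently small $D\in\RR$ and all $z\in\RR$,
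\[
\big(F'(\bar z+D)-F'(\bar z)\big):z=F''(\bar z)[D^\flat,z^\flat]+O\big(|D|\,|D^\flat|\,|z^\flat|+|D^\flat|^2|z|\big).
\]
\end{lemma}
\begin{proof}
With $\nu\coloneqq\tr D/\tr\bar z$ we have $\bar z+D=(1+\nu)\bar z+D^\flat$. Since $F'$ is $0$-homogeneous,
\[
F'(\bar z+D)=F'\Big(\bar z+\frac{D^\flat}{1+\nu}\Big)=F'(\bar z)+\frac{F''(\bar z)D^\flat}{1+\nu}+O(|D^\flat|^2).
\]
It remains to pair with $z$ and to use $F''(\bar z)\bar z=0$.
\end{proof}

\subsection{Forces and thermodynamics}
We assume that $\ff,S_h,S_a$ are locally bounded Borel functions of $(t,x,\uu,h,a)\in[0,\infty)\times\Omega\times\R^2\times(0,\infty)^2$. We also assume that they are smooth in a neighbourhood of $\{0\}\times\mathcal O$, where $\mathcal O$ is open and dense in $\Omega\times\R^2\times(0,\infty)^2$. For smooth wind stress, sea surface height and ocean current, this covers the quadratic ocean drag without any cut-off, as well as piecewise smooth growth and melting rates. A point $x\in\Omega$ is \emph{regular} for a datum $(\uu_0,h_0,a_0)$ if $(x,\uu_0(x),h_0(x),a_0(x))\in\mathcal O$.

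\subsection{Strategy and obstructions}\label{sec:strategy}
This subsection is heuristic and is not used in the proofs. Let $W$ be a small displacement superposed on a smooth flow with strain rate $\bar z$. Its leading dynamics are
\begin{equation}\label{eq:model}
M\partial_t^2W+\mathcal A\,\partial_tW=\mathcal BW,\quad\langle\mathcal AW,W\rangle\simeq\int|(\sg W)^\flat|^2,\quad\langle\mathcal BW,W\rangle\simeq\int\frac{F(\bar z)}{\tr\bar z}(\di W)^2.
\end{equation}
The term $\mathcal B$ expresses that ice weakens when it thins, and it is destabilizing in divergence. The viscous term $\mathcal A$ vanishes on waves $b\sin(k\xi\cdot x)$ with $b\odot\xi\parallel\bar z$. By \eqref{eq:slip}, both effects combine exactly if $\bar z\in\mathcal S$, and such waves then grow at a rate of order $k$. This is akin to the classical localization analysis for plastic and granular materials \cite{RR,Schaeffer}.

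Passing from unbounded growth rates to nonlinear ill-posedness is a well-studied matter for non-hyperbolic first order systems; see M\'etivier \cite{Metivier} and Lerner, Morimoto \& Xu \cite{LMX}. The present system has a degenerate parabolic part. Its fast growth is confined to a thin set of directions, which rotate with the flow. Moreover, we want to exclude solutions whose strain rate is merely continuous, so that we can neither interpolate nor linearize around them.

Instead, we compare the hypothetical solution with a smooth approximate solution, in Lagrangian coordinates. We show that a certain indefinite quadratic functional of their difference grows faster than any prescribed power. The functional is a Chetaev function in the spirit of the logarithmic convexity method \cite{AN,Levine}. It is conjugated with a \emph{decreasing} rate $m/(t+\tau)$, and the decrease creates a coercive term of relative size $1/m$. By Lemma \ref{lem:expansion}, this term absorbs the whole nonlinearity as soon as the strain rate oscillates by less than $cm^{-2}$. A Baire argument, as in Lewy's non-solvability theorem \cite{Lewy}, completes the proof.

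\section{Notions of solutions and auxiliary results}\label{sec:prelims}
\subsection{General notation}
We write $\ball_r(x_0)$ for open discs, $\ball_r\coloneqq\ball_r(0)$ and $\mathrm Q_r(x_0)\coloneqq(0,r)\times\ball_r(x_0)$. For $N\in\mathbb N\cup\{\infty\}$, the space of initial data is
\[
\mathscr X^N\coloneqq\{(\uu_0,h_0,a_0)\in\hold^N(\overline\Omega;\R^4)\colon\ \uu_0=0\text{ on }\partial\Omega,\ \ h_0>0\text{ and }0<a_0<1\text{ on }\overline\Omega\}.
\]
It is an open subset of a Fr\'echet space, so residual subsets are dense. The cofactor matrix $\cof G=(\det G)G^{-\top}$ is linear in $G\in\R^{2\times2}$, and $\di\cof\nabla X=0$ (Piola's identity). We use Korn's inequality in two forms. First, $\|\nabla U\|_{\lebe^2}\leq\sqrt2\|\sg U\|_{\lebe^2}$ for compactly supported or periodic $U$. Second, $\|\nabla U\|_{\lebe^p}\leq C_p(\|\sg U\|_{\lebe^p}+\|U\|_{\lebe^p})$ on discs, for $1<p<\infty$.

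\subsection{Weak and classical solutions}
\begin{definition}\label{def:sol}
Let $\ball\Subset\Omega$ be a disc, $T>0$, $R\geq1$ and $\delta\geq0$. A triple $(\uu,h,a)$ is an \emph{$(R,\delta)$-solution} on $(0,T)\times\ball$ with continuous datum $(\uu_0,h_0,a_0)$ if the following hold:
\begin{enumerate}
\item $|\uu|\leq R$, $|\sg\uu|\leq R$ and $R^{-1}\leq h,a\leq R$ almost everywhere.
\item There is a bounded $\RR$-valued field $\bsigma$ with $\dist(\bsigma,P\,\partial F(\sg\uu))\leq\delta$ almost everywhere such that
\[
\partial_t(\varrho h\uu)+\di(\varrho h\uu\otimes\uu-\bsigma)=\ff+\varrho S_h\uu
\]
and the last two equations in \eqref{eq:hibler} hold, with the given initial values, against all test functions in $\hold_c^\infty([0,T)\times\ball)$.
\end{enumerate}
A \emph{weak solution} is an $(R,0)$-solution for some $R$. It is \emph{classical} if $\uu,h,a$ are of class $\hold^1$ and $\nabla^2\uu$ is continuous on $[0,T]\times\overline\ball$. A solution \emph{near} $(0,x_0)$ is one on some $\mathrm Q_r(x_0)$.
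\end{definition}
The bound on $\sg\uu$ costs no generality, because our conclusion will be a lower bound for $\|\sg\uu-\sg\uu_0\|_{\lebe^\infty}$. The full gradient of $\uu$ may be unbounded, and $h,a$ need not have any spatial regularity.

\subsection{Lagrangian coordinates}
It is convenient to replace $(h,a)$ by $(P,\alpha)$ with $\alpha\coloneqq a/h$. This is a diffeomorphism of $(0,\infty)^2$, since $P$ is increasing in $h$ for fixed $\alpha$. We put
\[
K\coloneqq h\partial_hP+a\partial_aP=P(1+c_aa),\qquad g_1\coloneqq S_h\partial_hP+S_a\partial_aP,\qquad g_2\coloneqq(S_a-\alpha S_h)/h.
\]
The following two lemmas are proved in Section \ref{sec:appendix}.

\begin{lemma}\label{lem:lagrange}
Let $(\uu,h,a)$ be an $(R,\delta)$-solution on $(0,T)\times\ball_{2r}$, where $T$ is small in terms of $R$ and $r$. Let $X_0$ be a diffeomorphism of $\ball_r$ with $|\nabla X_0-\mathrm{Id}|\leq\frac1{10}$. Then there is a unique flow $X\colon[0,T]\times\ball_r\to\ball_{2r}$ of $\uu$ with $X(0,\cdot)=X_0$. Put
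\[
\vv\coloneqq\uu\circ X,\quad L\coloneqq(\nabla\uu)\circ X,\quad\sg\coloneqq\sym L,\quad G\coloneqq\nabla X,\quad J\coloneqq\det G,\quad M\coloneqq\varrho hJ,
\]
where all other fields are composed with $X$ without change of notation. Then:
\begin{enumerate}
\item $|G|+|G^{-1}|\leq C$, $\frac12\leq J\leq2$, and $\|L(t)\|_{\lebe^p(\ball_r)}\leq C(p,R,r)$ for almost all $t$ and all $p<\infty$. Moreover, $\partial_tG=\nabla\vv=LG$.
\item $h,a,J,M$ are Lipschitz in $t$, uniformly in $y\in\ball_r$, and
\begin{equation}\label{eq:lagrange}
\partial_t(M\vv)=\di(\bsigma\cof G)+J\ff+\vv\,\partial_tM,\qquad\partial_tP=-K\tr\sg+g_1,\qquad\partial_t\alpha=g_2,
\end{equation}
with initial values $(\vv,h,a)=(\uu_0,h_0,a_0)\circ X_0$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:chain}
Let $M$ be bounded, bounded away from zero, and Lipschitz in $t$ uniformly in $y\in\ball_r$. Let $\bphi\in\lebe^\infty(0,T;\sobo^{1,2}(\ball_r))$ solve $\partial_t(M\bphi)=\di\Sigma+\mathbf g$ weakly, with $\Sigma,\mathbf g\in\lebe^\infty(0,T;\lebe^2(\ball_r))$ and initial value $\bphi_0$. Then $\bphi\in\hold([0,T];\lebe^2(\ball_r))$ and $\bphi(0)=\bphi_0$. For Lipschitz $\chi$ with compact support in $\ball_r$, the function $t\mapsto\int M|\bphi|^2\chi$ is Lipschitz, and
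\[
\ddt\int\tfrac12M|\bphi|^2\chi=-\int\Sigma:\nabla(\chi\bphi)+\int\big(\mathbf g\cdot\bphi-\tfrac12|\bphi|^2\partial_tM\big)\chi.
\]
\end{lemma}

\section{Growth of wave packets along slip lines}\label{sec:packets}
This section is devoted to the following quantitative non-existence result.

\begin{proposition}\label{prop:key}
Let $N\in\mathbb N$ and let $\mathcal K\subset(0,\infty)^2\times\mathcal S$ be compact. Then there is $\eta=\eta(N,\mathcal K)>0$ with the following property. Suppose that $(\bar\uu_0,\bar h_0,\bar a_0)$ is smooth near a regular point $x_0$, and that $(\bar h_0,\bar a_0,\sg\bar\uu_0)(x_0)\in\mathcal K$. Let $R\geq1$, and let $r>0$ be sufficiently small in terms of this datum. Then there are $\phi_k\in\hold_c^\infty(\ball_r(x_0))$ with $\|\phi_k\|_{\hold^N}\to0$ such that the following holds for all large $k$, where
\[
T\coloneqq k^{-1/4}\qquad\text{and}\qquad\delta\coloneqq k^{-2N-5}.
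\]
If a continuous datum satisfies
\begin{equation}\label{eq:close}
|\uu_0-\bar\uu_0|+|h_0-\bar h_0-\phi_k|+|a_0-\bar a_0|\leq\delta\qquad\text{in }\ball_{2r}(x_0),
\end{equation}
then it has no $(R,\delta)$-solution on $(0,T)\times\ball_{2r}(x_0)$ with
\begin{equation}\label{eq:eta}
|\sg\uu(t,x)-\sg\bar\uu_0(x)|\leq\eta\qquad\text{almost everywhere}.
\end{equation}
\end{proposition}

\subsection{Set-up}
Let $x_0=0$. Fix a compact neighbourhood $\mathcal K'$ of $\mathcal K$ in
\[
(0,\infty)^2\times\{z\in\mathcal R\colon\tr z>0,\ F(z)>0\}.
\]
We take $r$ so small that, on $\overline{\ball}_{2r}$, the datum is smooth, all points are regular, and $(\bar h_0,\bar a_0,\sg\bar\uu_0)$ takes values in the interior of $\mathcal K'$.

Constants $C_*,c_*>0$ and the symbol $O_*$ depend only on $\mathcal K'$, $F$, $\varrho$, $p^*$ and $c_a$. Constants $C,c>0$ and the symbols $O$ and $o(1)$ may also depend on $N,\eta,R,r$, the smooth datum and $\ff,S_h,S_a$. None of them depends on $k$ or on the solution, and $o(1)$ refers to $k\to\infty$. We always take $k$ large, and $O(k^{-\infty})$ means $O(k^{-j})$ for every $j$. Set
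\begin{equation}\label{eq:parameters}
m\coloneqq8N+16,\qquad\mu\coloneqq k^{-N-1},\qquad\tau\coloneqq k^{-1/2},\qquad\lambda(t)\coloneqq\frac m{t+\tau}.
\end{equation}
On $[0,T]$ we then have $T^{-1}\leq\lambda\leq mk^{1/2}$ and $\lambda'=-\lambda^2/m$.

\emph{The reference flow.} Solved for the time derivatives, \eqref{eq:hibler} has a right-hand side which is a smooth function of $(t,x)$ and of the spatial $2$-jet of the unknowns, near the jets of the smooth datum. So it determines all time derivatives at $t=0$ recursively. A Taylor polynomial in $t$ of high order thus gives a smooth triple $(\bar\uu,\bar h,\bar a)$, independent of $k$, that attains the smooth datum and solves \eqref{eq:hibler} on $\ball_{2r}$ up to errors $O(t^{8N+20})$. For $t\leq T$ these errors are $O(\delta)$. Let $\bar X$ be the flow of $\bar\uu$ with $\bar X(0,y)=y$. We mark its Lagrangian fields by bars. They are smooth, they satisfy \eqref{eq:lagrange} up to $O(\delta)$, and $(\bar h,\bar a,\bar\sg)\in\mathcal K'$ on $[0,T]\times\ball_r$. In this section, $\flat$ refers to \eqref{eq:flat} with $\bar z=\bar\sg(t,y)$.

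\emph{The wave packet.} By \eqref{eq:slip} there are $b,\xi\in\R^2$ with
\[
b\odot\xi=\frac{\sg\bar\uu_0(0)}{\di\bar\uu_0(0)},\qquad\text{and hence}\qquad b\cdot\xi=1.
\]
Fix $\psi\in\hold_c^\infty(\ball_1)$, $\psi\not\equiv0$, and define
\begin{equation}\label{eq:packet}
\begin{gathered}
\Theta(y)\coloneqq\mu\,\psi(k^{1/2}y)\cos(k\xi\cdot y),\qquad W_0(y)\coloneqq\frac\mu k\,\psi(k^{1/2}y)\sin(k\xi\cdot y)\,b,\\
\phi_k\coloneqq-\bar h_0(0)\big(1+c_a\bar a_0(0)\big)\Theta.
\end{gathered}
\end{equation}
Then $\|\phi_k\|_{\hold^N}\leq C/k$. Suppose now that $(\uu,h,a)$ is an $(R,\delta)$-solution with \eqref{eq:close} and \eqref{eq:eta}. We pass to Lagrangian coordinates by Lemma \ref{lem:lagrange}, using the labelling $X_0(y)\coloneqq y+W_0(y)$. We will derive a contradiction if $\eta$ is small in terms of $N$ and $\mathcal K'$.

\subsection{The equations for the difference}
On $[0,T]\times\ball_r$ we introduce
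\begin{equation}\label{eq:unknowns}
\begin{gathered}
W\coloneqq X-\bar X,\qquad\ww\coloneqq\vv-\bar\vv=\partial_tW,\qquad\bphi\coloneqq\ww-\lambda W,\\
D\coloneqq\sg-\bar\sg,\qquad E\coloneqq\sym(\nabla W\,G^{-1}),\qquad q\coloneqq D^\flat,\qquad Q\coloneqq E^\flat,\\
\vartheta\coloneqq-(P-\bar P)/\bar K,\qquad\pi\coloneqq\tr E-\vartheta,\qquad d\coloneqq\alpha-\bar\alpha.
\end{gathered}
\end{equation}
Thus $E$ is the relative strain and $D$ is, essentially, its rate. Lower order terms will be measured by
\[
\ell\coloneqq|W|+|\nabla W|+|\ww|+|\vartheta|+|d|+\delta.
\]
By Lemma \ref{lem:lagrange} and \eqref{eq:close}, we have $|W|+|h-\bar h|+|a-\bar a|\leq CT$. Hence $|D|\leq2\eta$ by \eqref{eq:eta}, and all quantities in \eqref{eq:unknowns} are bounded by $C$. We take $\eta$ so small that Lemma \ref{lem:expansion} applies to $D$. We also have $|h-\bar h|+|a-\bar a|\leq C(|\vartheta|+|d|)$. The functions $\ff,g_1,g_2$ are bounded on the relevant range and smooth in a fixed neighbourhood of the reference states. So they differ from their barred versions by $O(\ell)$, and the same is true of $J$, $K$ and $M$.

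From $\nabla\ww=LG-\bar L\bar G$ and $\partial_tG^{-1}=-G^{-1}L$ we obtain
\[
\nabla\ww\,G^{-1}=L-\bar L+\bar L\,\nabla W\,G^{-1},\qquad\partial_t(\nabla W\,G^{-1})=\nabla\ww\,G^{-1}-\nabla W\,G^{-1}L.
\]
Therefore
\begin{equation}\label{eq:kinematics}
\sym(\nabla\ww\,G^{-1})=D+O(|\nabla W|),\qquad\partial_tE=D+O\big((1+|L|)|\nabla W|\big).
\end{equation}
Subtracting the last two equations in \eqref{eq:lagrange} from their barred versions, and recalling that $\bar\sg$ is smooth, we find
\begin{equation}\label{eq:odes}
\begin{aligned}
\partial_t\vartheta&=\tr D+O(\ell),&\qquad\partial_td&=O(\ell),\\
\partial_tQ&=q+O\big((1+|L|)\ell\big),&\partial_t\pi&=O\big((1+|L|)\ell\big).
\end{aligned}
\end{equation}
For the momentum equation, note that
\[
\bsigma\cof G-\bar\bsigma\cof\bar G=(\bsigma-\bar\bsigma)\cof G+\bar\bsigma\cof\nabla W.
\]
By Piola's identity, the divergence of the last term is $O(|\nabla W|)$. Hence
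\[
\partial_t(M\ww)=\di\big((\bsigma-\bar\bsigma)\cof G\big)+O(\ell).
\]
In terms of $\bphi$, this reads
\begin{equation}\label{eq:momentum}
\partial_t(M\bphi)=\di\big((\bsigma-\bar\bsigma)\cof G\big)-\lambda M\bphi-\Big(1-\frac1m\Big)\lambda^2MW+O(\ell+|\bphi|).
\end{equation}
Finally, the stress law gives
\begin{equation}\label{eq:dstress}
\bsigma-\bar\bsigma=-\bar K\vartheta F'(\bar\sg)+P\big(F'(\sg)-F'(\bar\sg)\big)+O(\delta).
\end{equation}
In particular, $|\bsigma-\bar\bsigma|\leq C(|\vartheta|+|q|+\delta)$ by Lemma \ref{lem:expansion}.

The rotation part of $L$ need not be bounded, but it is large only on a very small set.

\begin{lemma}\label{lem:bad}
For almost every $t\in(0,T)$ there is a set $\mathscr N_t\subset\ball_r$ of measure $O(k^{-\infty})$, uniformly in $t$, outside of which
\[
|L|\leq T^{-1/4},\qquad|G^{-1}-\mathrm{Id}|\leq CT^{3/4},\qquad\lambda|E|\leq3m\eta.
\]
\end{lemma}
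\begin{proof}
Let $\mathscr N_t$ be the set of all $y$ with
\[
|L(t,y)|^2+\frac1T\int_0^T|L(s,y)|^2\dif s>T^{-1/2}.
\]
By Lemma \ref{lem:lagrange}(a) and Chebyshev's inequality, its measure is at most $C_pT^{p/4}$ for every $p<\infty$. Let $y\notin\mathscr N_t$. Since $\partial_tG=LG$,
\[
|G^{-1}-\mathrm{Id}|+|\nabla W|\leq C\mu+C\int_0^s(1+|L|)\qquad\text{at all times }s\leq T.
\]
This gives the second bound. Inserting it into \eqref{eq:kinematics} and using the Cauchy--Schwarz inequality, we get
\[
|E(t,y)|\leq C\mu+2\eta t+Ct\int_0^T(1+|L|)^2\leq C\mu+2\eta t+CT^{1/2}t\leq3\eta(t+\tau).\qedhere
\]
\end{proof}

\subsection{A growing functional}
Fix $\zeta\in\hold_c^\infty(\ball_r;[0,1])$ with $\zeta=1$ on $\ball_{r/2}$, and put
\[
\chi(y)\coloneqq\zeta(y)^2\exp(-T^{-1/4}|y|).
\]
Then
\begin{equation}\label{eq:weight}
|\nabla\chi|\leq T^{-1/4}\chi+O(k^{-\infty}),\qquad|\nabla\chi^{1/2}|\leq T^{-1/4}\chi^{1/2}+O(k^{-\infty}).
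\end{equation}
We write $\|\cdot\|$ for the norm of $\lebe^2(\chi\dif y)$ at a fixed time, and define
\[
\mathfrak D^2\coloneqq\|q\|^2+\lambda^2\|Q\|^2+\lambda\big(\|\vartheta\|^2+\|\pi\|^2+\|d\|^2+\|\bphi\|^2\big)+\lambda^3\|W\|^2+k^{-2N-4}.
\]

\begin{lemma}\label{lem:norms}
For almost every $t\in(0,T)$,
\begin{gather*}
\|q\|+\lambda\|Q\|+\|\bsigma-\bar\bsigma\|\leq C\mathfrak D,\qquad\|\ell\|+\|\pi\|+\|\bphi\|+\lambda\|W\|\leq CT^{1/2}\mathfrak D,\\
\|(1+|L|)\ell\|\leq CT^{1/4}\mathfrak D.
\end{gather*}
\end{lemma}
\begin{proof}
We apply Korn's inequality to $\chi^{1/2}W$. By \eqref{eq:weight} and Lemma \ref{lem:bad},
\[
\|\nabla W\|\leq C\big(\|E\|+T^{3/4}\|\nabla W\|+T^{-1/4}\|W\|\big)+O(k^{-\infty}).
\]
We absorb the second term and use $|E|\leq C(|Q|+|\vartheta|+|\pi|)$ and $\lambda\geq T^{-1}$. This gives $\|\nabla W\|\leq CT^{1/2}\mathfrak D$. The first two claims now follow from the definition of $\mathfrak D$, from $\ww=\bphi+\lambda W$ and from \eqref{eq:dstress}. For the last one, use $|L|\leq T^{-1/4}$ off $\mathscr N_t$, and H\"older's inequality with the $\lebe^4$-bound for $L$ on $\mathscr N_t$.
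\end{proof}

Next we introduce the coefficients
\[
\kappa\coloneqq J\bar K\,\frac{F(\bar\sg)}{\tr\bar\sg},\qquad H\coloneqq J\bar P\,F''(\bar\sg),\qquad|z|_H^2\coloneqq H[z,z].
\]
The choice of $\mathcal K'$ ensures that
\begin{equation}\label{eq:coefficients}
c_*\leq\kappa,M\leq C_*,\qquad c_*|z|^2\leq|z|_H^2\leq C_*|z|^2\quad\text{if }\tr z=0.
\end{equation}
Moreover, $|\partial_t\kappa|+|\partial_tH|+|\partial_tM|\leq C$. Let $A_1\coloneqq2mC_*+1$ with $C_*$ from \eqref{eq:coefficients}, and let $A_2>0$ be a constant to be fixed in Lemma \ref{lem:initial}. The functional is
\begin{equation}\label{eq:Lambda}
\begin{gathered}
\Lambda(t)\coloneqq\int\mathscr L\chi\dif y,\qquad\mathscr L\coloneqq\mathscr L_0-A_1\pi^2-A_2d^2,\\
\mathscr L_0\coloneqq\tfrac12\big(\kappa\vartheta^2-\lambda|Q|_H^2-\lambda^2M|W|^2-M|\bphi|^2\big).
\end{gathered}
\end{equation}
By \eqref{eq:odes}, \eqref{eq:momentum} and Lemma \ref{lem:chain}, $\Lambda$ is Lipschitz on $[0,T]$, and $\Lambda(0)$ is computed from the initial datum.

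\begin{lemma}[Growth]\label{lem:growth}
Let $\beta\coloneqq2-\frac1{2m}$. If $\eta\leq c_*m^{-2}$ and $k$ is large, then
\[
\Lambda'\geq\beta\lambda\Lambda-k^{-2N-4}\qquad\text{almost everywhere in }(0,T).
\]
\end{lemma}
\begin{proof}
We write $\approx$ for equality up to $o(1)\mathfrak D^2$. Note that terms of size $O(k^{-\infty})$ or $O(\delta\lambda)$ are of this form.

\emph{Step 1. Time derivatives.} By \eqref{eq:odes}, $\partial_tW=\bphi+\lambda W$ and $\lambda'=-\lambda^2/m$,
\begin{align}
\ddt\int\tfrac12\kappa\vartheta^2\chi&\approx\int\kappa\vartheta\tr D\,\chi,\label{eq:d1}\\
-\ddt\int\tfrac12\lambda|Q|_H^2\chi&\approx\int\Big(-\lambda H[Q,q]+\frac{\lambda^2}{2m}|Q|_H^2\Big)\chi,\label{eq:d2}\\
-\ddt\int\tfrac12\lambda^2M|W|^2\chi&\approx\int\Big(-\lambda^2MW\cdot\bphi-\Big(1-\frac1m\Big)\lambda^3M|W|^2\Big)\chi,\label{eq:d3}\\
\ddt\int(A_1\pi^2+A_2d^2)\chi&\approx0.\label{eq:d4}
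\end{align}
Indeed, the omitted terms are bounded by a constant times
\[
\|\ell\|^2+\lambda\|Q\|^2+\lambda^2\|W\|^2+(\lambda\|Q\|+\|\pi\|)\,\|(1+|L|)\ell\|,
\]
and this is at most $CT^{1/4}\mathfrak D^2$ by Lemma \ref{lem:norms}.

For the kinetic term we use Lemma \ref{lem:chain} and \eqref{eq:momentum}. Since the stresses are symmetric, \eqref{eq:kinematics} gives
\[
(\bsigma-\bar\bsigma)\cof G:\nabla\bphi=J(\bsigma-\bar\bsigma):(D-\lambda E)+O(|\bsigma-\bar\bsigma|\,\ell).
\]
Hence
\begin{equation}\label{eq:d5}
-\ddt\int\tfrac12M|\bphi|^2\chi\approx\int\Big(J(\bsigma-\bar\bsigma):(D-\lambda E)+\lambda M|\bphi|^2+\Big(1-\frac1m\Big)\lambda^2MW\cdot\bphi\Big)\chi.
\end{equation}
Here, by \eqref{eq:weight} and Lemma \ref{lem:norms}, the omitted terms are at most
\[
C\|\bsigma-\bar\bsigma\|\big(\|\ell\|+T^{-1/4}\|\bphi\|\big)+C\big(\|\ell\|+\|\bphi\|\big)\|\bphi\|+O(k^{-\infty})\leq CT^{1/4}\mathfrak D^2.
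\]

\emph{Step 2. The stress term.} Let $z\coloneqq D-\lambda E$. Then
\[
\tr z=\tr D-\lambda\vartheta-\lambda\pi,\qquad z^\flat=q-\lambda Q,
\]
and $|z|\leq5m\eta$ off $\mathscr N_t$ by Lemma \ref{lem:bad}. Euler's identity $F'(\bar\sg):\bar\sg=F(\bar\sg)$ shows that
\[
J\bar K\vartheta F'(\bar\sg):z=\kappa\vartheta\tr z+O(|\vartheta||z^\flat|).
\]
We insert this and Lemma \ref{lem:expansion} into \eqref{eq:dstress}, and use $P=\bar P(1+O(T))$. Off $\mathscr N_t$ we obtain
\begin{align*}
J(\bsigma-\bar\bsigma):z&=-\kappa\vartheta\tr z+H[q,z^\flat]+O_*\big(\eta|q||z^\flat|+m\eta|q|^2\big)\\
&\quad+O\big((|\vartheta|+T|q|)|z^\flat|+\delta\lambda\big).
\end{align*}
The last error integrates to $o(1)\mathfrak D^2$ by Lemma \ref{lem:norms}. On $\mathscr N_t$ all terms are $O(\lambda)$, so that this set contributes $O(k^{-\infty})$. Therefore
\begin{equation}\label{eq:d6}
\begin{split}
\int J(\bsigma-\bar\bsigma):z\,\chi&\geq\int\big(-\kappa\vartheta\tr D+\lambda\kappa\vartheta^2+\lambda\kappa\vartheta\pi+H[q,q-\lambda Q]\big)\chi\\
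&\quad-C_*m\eta\big(\|q\|^2+\lambda^2\|Q\|^2\big)-o(1)\mathfrak D^2.
\end{split}
\end{equation}

\emph{Step 3. Summation.} We add \eqref{eq:d1}--\eqref{eq:d5} and use \eqref{eq:d6}. The terms $\kappa\vartheta\tr D$, which $\mathfrak D$ does not control, cancel. Completing the square in $q$, we arrive at
\begin{equation}\label{eq:sum}
\Lambda'\geq\int\mathscr I\chi-C_*m\eta\big(\|q\|^2+\lambda^2\|Q\|^2\big)-o(1)\mathfrak D^2,
\end{equation}
where
\[
\mathscr I\coloneqq2\lambda\mathscr L_0+\lambda\kappa\vartheta\pi+|q-\lambda Q|_H^2+\frac{\lambda^2}{2m}|Q|_H^2+2\lambda M|\bphi|^2+\frac{\lambda^3}mM|W|^2-\frac{\lambda^2}mMW\cdot\bphi.
\]
To gain control of $\vartheta$, we give up a fraction of the first term:
\[
2\lambda\mathscr L_0=\beta\lambda\mathscr L+\beta\lambda(A_1\pi^2+A_2d^2)+\frac1{4m}\big(\lambda\kappa\vartheta^2-\lambda^2|Q|_H^2-\lambda^3M|W|^2-\lambda M|\bphi|^2\big).
\]
By Young's inequality,
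\[
\lambda\kappa|\vartheta\pi|\leq\frac{\lambda\kappa}{8m}\vartheta^2+2m\lambda\kappa\pi^2,\qquad\frac{\lambda^2}m|W\cdot\bphi|\leq\frac{\lambda^3}{2m}|W|^2+\frac\lambda{2m}|\bphi|^2.
\]
With our choice of $A_1$, it follows that
\[
\mathscr I\geq\beta\lambda\mathscr L+|q-\lambda Q|_H^2+\frac{\lambda^2}{4m}|Q|_H^2+\frac{\lambda\kappa}{8m}\vartheta^2+\lambda\pi^2+A_2\lambda d^2+\lambda M|\bphi|^2+\frac{\lambda^3}{4m}M|W|^2.
\]
By \eqref{eq:coefficients}, the second and third terms together dominate $c_*m^{-1}(|q|^2+\lambda^2|Q|^2)$. If $\eta\leq c_*m^{-2}$ with a sufficiently small $c_*$, half of them absorbs the middle term in \eqref{eq:sum}. Hence
\[
\Lambda'\geq\beta\lambda\Lambda+c\big(\mathfrak D^2-k^{-2N-4}\big)-o(1)\mathfrak D^2
\]
with some $0<c\leq1$ independent of $k$. This implies the claim for large $k$.
\end{proof}

\begin{lemma}[Initial value]\label{lem:initial}
If $A_2$ is small in terms of $\mathcal K'$, then $\Lambda(0)\geq ck^{-2N-3}$.
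\end{lemma}
\begin{proof}
All fields are evaluated at $t=0$. Outside $\ball_{k^{-1/2}}$ we have $W=0$, and $\ww,\vartheta,\pi,d=O(\delta)$ by \eqref{eq:close}. So $\mathscr L\geq-C\delta^2$ there.

Inside this disc, $\nabla W_0=\Theta\,b\otimes\xi+O(\mu k^{-1/2})$ and $G=\mathrm{Id}+O(\mu)$, while $\bar\sg/\tr\bar\sg=b\odot\xi+O(k^{-1/2})$. Consequently,
\[
\tr E=\Theta+O(\mu k^{-1/2}),\qquad Q=O(\mu k^{-1/2}).
\]
Since $|W_0|\leq C\mu/k$ and $|\nabla\phi_k|\leq C$, \eqref{eq:close} gives
\[
h-\bar h=\phi_k+O(\mu/k),\qquad a-\bar a=O(\mu/k),\qquad\ww=O(\mu/k).
\]
As $P$ is linear in $h$ and $\bar K=\bar P(1+c_a\bar a)$, the choice of $\phi_k$ yields $\vartheta=\Theta+O(\mu k^{-1/2})$. Thus $\pi=O(\mu k^{-1/2})$, and $|d|\leq C_*|\Theta|+C\mu/k$. With $\lambda(0)=mk^{1/2}$, we conclude that
\[
\mathscr L\geq\big(\tfrac12\kappa-C_*A_2\big)\Theta^2-C\mu^2k^{-1/2}\qquad\text{in }\ball_{k^{-1/2}}.
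\]
We fix $A_2$ such that the bracket is at least $c_*$. On this disc $\chi\geq\frac12$, and by the Riemann--Lebesgue lemma $\int\Theta^2=\mu^2k^{-1}(\frac12\int\psi^2+o(1))$. Hence $\Lambda(0)\geq c\mu^2k^{-1}=ck^{-2N-3}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $\eta\coloneqq c_*m^{-2}$ as in Lemma \ref{lem:growth}. We integrate the differential inequality and use Lemma \ref{lem:initial}, $\beta\geq1$ and $T/\tau=k^{1/4}$:
\[
\Lambda(T)\geq\Big(\frac{T+\tau}\tau\Big)^{\beta m}\big(\Lambda(0)-Tk^{-2N-4}\big)\geq ck^{m/4}k^{-2N-3}=ck.
\]
However, $\Lambda(T)\leq\frac12\int\kappa\vartheta^2\chi\leq C$. For large $k$ this is a contradiction.
\end{proof}

\section{Generic non-existence and the singular limit}\label{sec:generic}
\subsection{The main theorem}
In the following, a \emph{modulus} is a non-decreasing function $\omega\colon(0,\infty)\to(0,\infty)$ with $\omega(0+)=0$.

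\begin{theorem}[Main result]\label{thm:main}
Let $F$ be convex and positively $1$-homogeneous.
\begin{enumerate}
\item Let $N\in\mathbb N$. There is a residual set of data in $\mathscr X^N$ with the following property. Let $x_0\in\Omega$ be any regular point with $\sg\uu_0(x_0)\in\mathcal S$. Then there is $\eta>0$, depending only on $N$ and $(h_0,a_0,\sg\uu_0)(x_0)$, such that for every $r>0$, every weak solution on $\mathrm Q_r(x_0)$ satisfies
\begin{equation}\label{eq:jump}
\|\sg\uu-\sg\uu_0\|_{\lebe^\infty(\mathrm Q_r(x_0))}\geq\eta.
\end{equation}
More generally, for all $r$ and $R$ there is $\delta>0$ such that \eqref{eq:jump} holds for every $(R,\delta)$-solution on $\mathrm Q_r(x_0)$.
\item Let $\omega$ be a modulus. There is a residual set of data in $\mathscr X^\infty$ with the following property. If $x_0\in\Omega$ is any regular point with $\sg\uu_0(x_0)\in\mathcal S$, then no weak solution near $(0,x_0)$ satisfies $|\sg\uu(t,x)-\sg\uu_0(x)|\leq\omega(t)$ almost everywhere.
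\item Both assertions remain true if arbitrary smooth $\uu_0$ and $a_0>0$ are fixed, and only $h_0$ varies among the positive functions in $\hold^N(\overline\Omega)$ or $\hold^\infty(\overline\Omega)$, respectively.
\end{enumerate}
\end{theorem}
\begin{proof}
On (a). The set $(0,\infty)^2\times\mathcal S$ is locally closed, hence a countable union of compact sets $\mathcal K_i$. Let $\eta_i\coloneqq\eta(N,\mathcal K_i)$ be as in Proposition \ref{prop:key}. For a disc $\ball\Subset\Omega$ with rational centre and radius and for $i,j\in\mathbb N$, let $\mathscr A(\ball,i,j)$ be the set of all data with the following two properties:
\begin{itemize}
\item There is a regular point $x_0\in\ball$ with $(h_0,a_0,\sg\uu_0)(x_0)\in\mathcal K_i$.
\item For every $\delta>0$ there is a $(j,\delta)$-solution on $(0,\frac1j)\times\ball$ with $|\sg\uu-\sg\uu_0|\leq\frac12\eta_i$.
\end{itemize}
A datum outside these countably many sets satisfies (a) with $\eta=\frac12\eta_i$, where $i$ is the least index with $(h_0,a_0,\sg\uu_0)(x_0)\in\mathcal K_i$. So it suffices to show that each $\mathscr A=\mathscr A(\ball,i,j)$ is nowhere dense.

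Let $\mathscr V$ be an open set that meets $\mathscr A$. Take a datum in $\mathscr V\cap\mathscr A$ and a corresponding point $x_0$. We mollify the datum near $x_0$ and add a small, localized affine correction. This gives $(\bar\uu_0,\bar h_0,\bar a_0)\in\mathscr V$, smooth near $x_0$, with unchanged values of $\uu_0,\nabla\uu_0,h_0,a_0$ at $x_0$. Apply Proposition \ref{prop:key} with $R=j$ and with $r$ so small that $\ball_{2r}(x_0)\subset\ball$. For large $k$ we have $T<1/j$ and $(\bar\uu_0,\bar h_0+\phi_k,\bar a_0)\in\mathscr V$. Fix such a $k$. All data in a small $\hold^1$-neighbourhood of this triple satisfy \eqref{eq:close} and $|\sg\uu_0-\sg\bar\uu_0|\leq\frac12\eta_i$. By the proposition, none of them belongs to $\mathscr A$. Thus $\mathscr V$ contains a non-empty open set disjoint from $\mathscr A$, as required.

On (b). Define $\mathscr A(\ball,i,j)$ with $\omega(t)$ in place of $\frac12\eta_i$, and let $\mathscr V$ be open in $\mathscr X^\infty$. Given a datum in $\mathscr V\cap\mathscr A$, there is a finite $N$ such that $\mathscr V$ contains all smooth data sufficiently close to it in $\hold^N$. We repeat the argument with this $N$, and take $k$ so large that also $\omega(T)\leq\frac12\eta(N,\mathcal K_i)$.

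On (c). If $\uu_0$ and $a_0$ are smooth, the above construction only changes $h_0$.
\end{proof}

\begin{remark}
By Lemmas \ref{lem:lagrange} and \ref{lem:chain}, $\sg\uu(t,\cdot)$ converges weakly* to $\sg\uu_0$ as $t\searrow0$. So the values of $\sg\uu_0$ lie in the closed convex hull of the essential range of $\sg\uu$. Hence \eqref{eq:jump} means that $\sg\uu$ has essential oscillation at least $\eta$ on every $\mathrm Q_r(x_0)$, and it has no limit at $(0,x_0)$. Our proof gives $\eta$ of order $N^{-2}$. This is why (b) involves a modulus, and we do not know whether it can be dropped. The single choice $\omega(t)=1/\log(2+1/t)$ excludes all H\"older continuous strain rates.
\end{remark}

\subsection{Regularized stresses}
The tolerance $\delta$ in Theorem \ref{thm:main}(a) makes it applicable to approximations of the stress.

\begin{corollary}[Singular limit]\label{cor:singular}
Let the datum and $x_0$ be as in Theorem \ref{thm:main}{\rm(a)}. Let $\Sigma_j(P,z)$ be stress laws that converge to $PF'(z)$ as $j\to\infty$, uniformly for $z$ in a neighbourhood $\mathcal U$ of $\sg\uu_0(x_0)$ and locally uniformly in $P>0$. Then there is $\eta'>0$ such that the following holds for every $r>0$. If $(\uu_j,h_j,a_j)$ solve \eqref{eq:hibler} weakly on $\mathrm Q_r(x_0)$ with this datum and with $\bsigma=\Sigma_j(P,\sg\uu_j)$, and if $\uu_j,h_j^{\pm1},a_j^{\pm1}$ are uniformly bounded, then
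\[
\liminf_{j\to\infty}\|\sg\uu_j-\sg\uu_0\|_{\lebe^\infty(\mathrm Q_r(x_0))}\geq\eta'.
\]
\end{corollary}
\begin{proof}
Choose $0<\eta'\leq\eta$ such that the ball of radius $2\eta'$ around $\sg\uu_0(x_0)$ lies in $\mathcal U$. Decreasing $r$ only strengthens the claim, so we may assume that $|\sg\uu_0-\sg\uu_0(x_0)|<\eta'$ on $\ball_r(x_0)$. If the claim fails, then $\sg\uu_j$ takes values in $\mathcal U$ along a subsequence. These triples are $(R,\delta_j)$-solutions with a fixed $R$ and $\delta_j\to0$, and they violate \eqref{eq:jump}.
\end{proof}

For \eqref{eq:ellipse}, the corollary covers the replacement of $1/\triangle$ in the stress by $(\triangle^2+j^{-1})^{-1/2}$ or by $\tanh(j\triangle)/\triangle$. It also covers constant sequences that agree with the plastic law on $\mathcal U$. In particular, Hibler's original law with $1/\max\{\triangle,\triangle_{\min}\}$ generically has no solution with continuous strain rate at points of divergent shear where $\triangle(\sg\uu_0)>\triangle_{\min}$.

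\section{Local solvability and sharpness}\label{sec:local}
From now on $F$ is given by \eqref{eq:ellipse}.

\subsection{Existence outside divergent shear}
\begin{theorem}\label{thm:local}
Let $(\uu_0,h_0,a_0)$ be of class $\hold^5$ near a regular point $x_0$ at which \eqref{eq:criterion} holds. Then there is a classical solution near $(0,x_0)$.
\end{theorem}

If $\det\sg\uu_0(x_0)>0$, the momentum equation is parabolic. Otherwise it is degenerate, and the missing estimate comes from the sign of $\mathcal B$ in \eqref{eq:model}.

\begin{proof}
\emph{Step 1. A periodic problem.} Let $x_0=0$, $\mathbf A\coloneqq\nabla\uu_0(0)$ and $z_0\coloneqq\sym\mathbf A$. Note that $\tr z_0\neq0$. Let $\zeta\in\hold_c^\infty(\ball_r;[0,1])$ with $\zeta=1$ on $\ball_{r/2}$ and $|\nabla\zeta|\leq C/r$. We replace the datum by
\[
\uu_0(0)+\mathbf Ay+\zeta\big(\uu_0-\uu_0(0)-\mathbf Ay\big),\qquad h_0(0)+\zeta\big(h_0-h_0(0)\big),\qquad a_0(0)+\zeta\big(a_0-a_0(0)\big).
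\]
For small $r$, the new $(\nabla\uu_0,h_0,a_0)$ is uniformly as close to its value at $0$ as we wish. We regard $\uu_0-\mathbf Ay$, $h_0$, $a_0$ and $\zeta$ as functions on a torus containing $\ball_r$, and solve
\begin{equation}\label{eq:periodic}
\partial_tX=\vv,\quad M\partial_t\vv=\di(\bsigma\cof G)+\zeta J\ff,\quad\partial_tP=-K\tr\sg+\zeta g_1,\quad\partial_t\alpha=\zeta g_2.
\end{equation}
Here $X(0,y)=y$, $\sg=\sym(\nabla\vv\,G^{-1})$ and $\bsigma=PF'(\sg)$, and $G,J,M$ are as in Lemma \ref{lem:lagrange}. The functions $X-y-t\mathbf Ay$, $\vv-\mathbf Ay$, $P$ and $\alpha$ are required to be periodic. For $y\in\ball_{r/2}$, \eqref{eq:periodic} is the Lagrangian form of \eqref{eq:hibler}.

We use the Friedrichs scheme. Let $\Pi_n$ be the projection onto frequencies at most $n$, and let $\tilde\vv\coloneqq\mathbf Ay+\Pi_n(\vv-\mathbf Ay)$. In \eqref{eq:periodic}, we replace $\vv$ by $\tilde\vv$ in the first equation and in the definition of $\sg$, and we apply $\Pi_n$ to the divergence term. The result is an ordinary differential equation for the periodic parts in $\hilb^6\times\hilb^5\times\hilb^5\times\hilb^5$, with locally Lipschitz right-hand side. Let $\mathcal N(t)$ be the norm of its solution in this space. For large $n$, we follow the solution as long as $(G,\nabla\tilde\vv,P,\alpha)$ on the torus, and $(X,\vv)$ on $\ball_r$, stay within a small fixed distance of the values $(\mathrm{Id},\mathbf A,P(0,0),\alpha(0,0))$ and $(0,\uu_0(0))$.

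\emph{Step 2. Differentiating the equations.} Below, $C$ is a non-decreasing function of $\mathcal N$ and $c>0$ is a constant, both independent of $n$. The symbol $O(s)$ denotes a term whose $\lebe^2$-norm is at most $Cs$. The field $\sg$ is bounded by $C$ in $\hilb^4\subset\hold^2$, and so is $\partial_t\vv$ in $\hilb^3$. Hence the time derivatives of $\vv,\nabla\tilde\vv,G,P,\alpha$ and $\sg$ are bounded by $C$ in $\lebe^\infty$.

Let $\flat$ refer to $\bar z=\sg(t,y)$, and put $\hat\sg\coloneqq\sg/\tr\sg$. For multi-indices with $|\gamma|=5$ we define
\[
q_\gamma\coloneqq(\partial^\gamma\sg)^\flat,\qquad E_\gamma\coloneqq\sym(\nabla\partial^\gamma X\,G^{-1}),\qquad\vartheta_\gamma\coloneqq-\partial^\gamma P/K,\qquad\mathsf q\coloneqq\sum_{|\gamma|=5}\|q_\gamma\|_{\lebe^2}.
\]
The commutator estimate $\|\partial^\gamma(fg)-f\partial^\gamma g\|_{\lebe^2}\lesssim\|f\|_{\hilb^5}\|g\|_{\hilb^4}$ gives
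\begin{equation}\label{eq:high1}
\begin{aligned}
\partial^\gamma\sg&=\sym(\nabla\partial^\gamma\tilde\vv\,G^{-1})+O(1),&\qquad\partial_tE_\gamma&=\partial^\gamma\sg+O(1),\\
\partial_t\vartheta_\gamma&=\tr\partial^\gamma\sg+O(1),&\partial_t\partial^\gamma\alpha&=O(1).
\end{aligned}
\end{equation}
With $H\coloneqq PF''(\sg)$ and the unit multi-indices $1_i$, the chain rule yields
\begin{equation}\label{eq:high2}
\partial^\gamma\bsigma=-K\vartheta_\gamma F'(\sg)+Hq_\gamma+\sum_{i=1}^2\gamma_i(\partial_iH)\,\partial^{\gamma-1_i}\sg+R_\gamma.
\end{equation}
The remainder $R_\gamma$ involves at most three derivatives of $\sg$ and four of $P$ in each factor, so that $\|R_\gamma\|_{\hilb^1}\leq C$. In particular, $\|\bsigma\|_{\hilb^5}+\|\partial_t\vv\|_{\hilb^4}\leq C(1+\mathsf q)$. By Piola's identity, no derivative falls on $\cof G$ in $\di(\bsigma\cof G)$. The commutator estimate therefore shows that
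\[
M\partial_t\partial^\gamma\vv=\Pi_n\di(\partial^\gamma\bsigma\cof G)+O(1+\mathsf q).
\]
We test with $\partial^\gamma\vv$ and use \eqref{eq:high1}:
\begin{equation}\label{eq:high3}
\ddt\int\tfrac12M|\partial^\gamma\vv|^2+\int J\,\partial^\gamma\bsigma:\partial^\gamma\sg\leq C(1+\mathsf q).
\end{equation}

\emph{Step 3. No loss of derivatives.} We insert \eqref{eq:high2} into \eqref{eq:high3}. After one integration by parts, the contribution of $R_\gamma$ is bounded by $C$. The sum in \eqref{eq:high2} is the usual critical commutator for degenerate parabolic equations, cf.\ \cite{OR}. Let $\gamma'\coloneqq\gamma-1_i$. We have $\partial^\gamma\sg=q_\gamma+\partial_i(\tr\partial^{\gamma'}\sg)\hat\sg$, and $(\partial_iH)\hat\sg=-H\partial_i\hat\sg$ because $H\hat\sg=0$. Thus
\[
\int J(\partial_iH)[\partial^{\gamma'}\sg,\partial^\gamma\sg]=\int J(\partial_iH)[\partial^{\gamma'}\sg,q_\gamma]-\int J\,\partial_i(\tr\partial^{\gamma'}\sg)\,H[\partial^{\gamma'}\sg,\partial_i\hat\sg].
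\]
In the last integral we integrate by parts. The only term that then contains five derivatives of $\sg$ has the factor $H[\partial^\gamma\sg,\partial_i\hat\sg]=H[q_\gamma,\partial_i\hat\sg]$. So the whole expression is bounded in modulus by $C(1+\mathsf q)$. Finally, with $\kappa\coloneqq JKF(\sg)/\tr\sg$,
\[
JK\vartheta_\gamma F'(\sg):\partial^\gamma\sg=\kappa\vartheta_\gamma\tr\partial^\gamma\sg+JK\vartheta_\gamma F'(\sg):q_\gamma.
\]
By \eqref{eq:high1} and the positivity of $H$ on trace-free matrices, we conclude that
\begin{equation}\label{eq:high4}
\ddt\int\big(M|\partial^\gamma\vv|^2-\kappa\vartheta_\gamma^2\big)+c\|q_\gamma\|_{\lebe^2}^2\leq C(1+\mathsf q).
\end{equation}

\emph{Step 4. Closing the estimate.} If $\tr z_0<0$, then $\kappa'\coloneqq-\kappa\geq c$. If instead $\det z_0>0$, then by \eqref{eq:slip} no non-zero $b\odot\xi$ is a multiple of $z_0$. Plancherel's theorem then gives $\|\nabla U\|_{\lebe^2}\lesssim\|(\sg U)^\flat\|_{\lebe^2}$ for periodic $U$, where $\flat$ refers to $z_0$. This persists under small uniform perturbations of the coefficients, whence $\|\partial^\gamma\sg\|_{\lebe^2}\leq C(1+\mathsf q)$. By \eqref{eq:high1}, we may then replace $-\kappa$ in \eqref{eq:high4} by $\kappa'\coloneqq1$.

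In both cases, let $\mathscr E$ be the sum of the squared $\lebe^2$-norms of the periodic parts and of
\[
\sum_{|\gamma|=5}\int\Big(M|\partial^\gamma\vv|^2+\kappa'\vartheta_\gamma^2+|E_\gamma^\flat|^2+(\tr E_\gamma-\vartheta_\gamma)^2+|\partial^\gamma\alpha|^2\Big).
\]
Since $G$ is close to the identity, Korn's inequality shows that $\mathscr E$ is comparable to $\mathcal N^2$, with constants independent of $n$ and $\mathcal N$. By \eqref{eq:high1}, $\partial_tE_\gamma^\flat=q_\gamma+O(1)$ and $\partial_t(\tr E_\gamma-\vartheta_\gamma)=O(1)$. Together with \eqref{eq:high4}, this gives
\[
\mathscr E'\leq C(1+\mathsf q)-c\,\mathsf q^2\leq C.
\]
Hence $\mathcal N$ is bounded on an interval $[0,T]$ independent of $n$. The uniform bounds on the time derivatives preserve the closeness conditions from Step 1 if $T$ is small.

By the Arzel\`a--Ascoli theorem, a subsequence converges in $\hold([0,T];\hilb^{11/2}\times(\hilb^{9/2})^3)$. As $\hilb^{9/2}\subset\hold^3$, the limit solves \eqref{eq:periodic} pointwise, with continuous time derivatives. Composition with the inverse of $X(t,\cdot)$ gives a classical solution of \eqref{eq:hibler} near $(0,0)$.
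\end{proof}

\subsection{The dichotomy}
We can now combine the two directions.

\begin{theorem}[Sharp criterion]\label{thm:dichotomy}
Let $5\leq N\leq\infty$. For all data in a residual subset of $\mathscr X^N$, the regular points are open and dense in $\Omega$, and the following hold for \eqref{eq:hibler}--\eqref{eq:ellipse}:
\begin{enumerate}
\item If $x_0\in\Omega$ is regular, then there is a classical solution near $(0,x_0)$ if and only if \eqref{eq:criterion} holds.
\item There is a non-empty open set of points $x_0$ such that no classical solution exists near $(0,x_0)$. In particular, there is no classical solution on $[0,T)\times\Omega$ for any $T>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
We intersect the residual set from Theorem \ref{thm:main}, taking $\omega(t)=t^{1/4}$ if $N=\infty$, with two further residual sets.

First, since $\mathcal O$ is open and dense, the data with a regular point in a given disc form an open and dense set. Hence regular points are generically dense.

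Second, generically $\sg\uu_0$ has no zeros in $\Omega$, and $0$ is a regular value of $\di\uu_0$. Indeed, on a compact subset of $\Omega$ both conditions are open. They are achieved there by adding a small linear field, cut off near $\partial\Omega$. For the first condition this holds because the image of $\sg\uu_0$ is a null set in $\RR$, and for the second by Sard's theorem.

Fix a datum in the intersection. If \eqref{eq:criterion} holds at a regular point, Theorem \ref{thm:local} applies. If it fails at a regular point $x_0$, then either $\sg\uu_0(x_0)\in\mathcal S$ or $\di\uu_0(x_0)=0$. Any point with $\di\uu_0=0$ has $\det\sg\uu_0<0$ and $\nabla\di\uu_0\neq0$. It therefore lies in the closure of the open set
\[
U\coloneqq\{x\in\Omega\colon x\text{ is regular},\ \di\uu_0(x)>0,\ \det\sg\uu_0(x)<0\}.
\]
In either case, a classical solution near $(0,x_0)$ would be one near $(0,x_1)$ for some regular $x_1$ with $\sg\uu_0(x_1)\in\mathcal S$. For a classical solution, interpolation between $|\uu(t,\cdot)-\uu_0|\leq Ct$ and $|\nabla^2\uu|\leq C$ gives $|\sg\uu(t,\cdot)-\sg\uu_0|\leq Ct^{1/2}$. This contradicts Theorem \ref{thm:main}, and (a) follows.

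For (b), the no-slip condition gives $\int_\Omega\di\uu_0\dif x=0$. Since $\Omega$ is connected, $\di\uu_0$ has a zero in $\Omega$. So $U$ is non-empty, and the proof is complete.
\end{proof}

\begin{remark}[Other yield curves]\label{rem:yield}
The proof of (b) uses only that all non-zero trace-free matrices belong to $\mathcal R\cap\{F>0\}$; one then adds the condition $\sg\uu_0(x)\in\mathcal S$ to the definition of $U$. For isotropic $F$, this is the case if the yield curve is smooth with positive curvature at a point of maximal shear stress, and this stress is not zero. A yield set without tensile stresses has $F\leq0$ on uniaxial extensions, which removes the one-dimensional instability. It does not remove the instability in slightly divergent shear, and Theorem \ref{thm:dichotomy}(b) continues to hold.
\end{remark}

\begin{remark}
Theorem \ref{thm:local} is an existence statement; since it is local in space, no uniqueness is asserted. It is compatible with instabilities of bounded growth rate in closing ice, cf.\ \cite{Pritchard}. Our results do not cover the variant of \eqref{eq:hibler} with diffusion for $h$ and $a$ that is studied in \cite{BDHH}.
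\end{remark}

\section{Appendix}\label{sec:appendix}
\subsection{Proof of Lemma \ref{lem:lagrange}}
By Korn's inequality, $\uu(t,\cdot)$ is bounded in $\sobo^{1,p}(\ball_{2r})$ for every $p<\infty$, uniformly for almost all $t$. In particular it is continuous. Mollifying and integrating $\sg\uu$ along segments, we find
\[
|(\uu(t,x)-\uu(t,x'))\cdot(x-x')|\leq R|x-x'|^2.
\]
If $RT<r$, Carath\'eodory's theorem provides trajectories in $\ball_{2r}$. By the last inequality they are unique, and
\[
\exp(-Rt)|X_0(y)-X_0(y')|\leq|X(t,y)-X(t,y')|\leq\exp(Rt)|X_0(y)-X_0(y')|.
\]
This gives the bounds for $G$ and $G^{-1}$, and hence those for $L$. The chain rule for a Sobolev function composed with a bi-Lipschitz map yields $\nabla\vv=LG$. Differentiating $X=X_0+\int_0^t\vv\dif s$ in $y$, we obtain $\partial_tG=LG$ and so $\partial_tJ=J\tr\sg$. For small $T$ this implies $\frac12\leq J\leq2$, and (a) follows.

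The map $\Psi(t,y)\coloneqq(t,X(t,y))$ is bi-Lipschitz from $[0,T)\times\ball_r$ onto a relatively open subset of $[0,T)\times\ball_{2r}$. All terms in Definition \ref{def:sol} are bounded, so Lipschitz test functions are admissible there. We use $\Phi\circ\Psi^{-1}$ with $\Phi\in\hold_c^\infty([0,T)\times\ball_r)$. Its material derivative is $(\partial_t\Phi)\circ\Psi^{-1}$, and its gradient is $(\nabla\Phi\,G^{-1})\circ\Psi^{-1}$. A change of variables gives
\[
\partial_t(hJ)=JS_h,\qquad\partial_t(aJ)=JS_a,\qquad\partial_t(M\vv)=\di(\bsigma\cof G)+J\ff+\varrho JS_h\vv,
\]
with the stated initial values. Thus $h$ and $a$ are Lipschitz in $t$, with $\partial_th=-h\tr\sg+S_h$ and $\partial_ta=-a\tr\sg+S_a$. This implies (b).\qed

\subsection{Proof of Lemma \ref{lem:chain}}
The function $M\bphi$ is Lipschitz in time with values in $\sobo^{-1,2}(\ball_r)$ and bounded in $\lebe^2$. Hence it is weakly continuous in $\lebe^2$, with initial value $M(0)\bphi_0$. Since $1/M$ is continuous in time with values in $\lebe^\infty$, the function $\bphi$ is weakly continuous in $\lebe^2$, and thus in $\sobo^{1,2}$. By Rellich's theorem it is strongly continuous in $\lebe^2$. With indices denoting two times $t_1<t_2$,
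\[
\int\big(M_2|\bphi_2|^2-M_1|\bphi_1|^2\big)\chi=\int(M_2\bphi_2-M_1\bphi_1)\cdot(\bphi_1+\bphi_2)\chi-\int(M_2-M_1)\,\bphi_1\cdot\bphi_2\,\chi.
\]
The right-hand side is $O(t_2-t_1)$. For almost every $t_1$, the difference quotients of $M\bphi$ and of $M$ converge strongly in $\sobo^{-1,2}$ and in $\lebe^2$, respectively, as $t_2\searrow t_1$. Dividing by $t_2-t_1$ and passing to the limit gives the formula.\qed

\end{document}
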